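\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[onehalfspacing]{setspace}

\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eqd}{\overset{d}{=}}

\begin{document}

\title{Orthogonal Predictors Are Not the Worst Case for Best-Subset Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A researcher regresses pure Gaussian noise on the best $k$ out of $p$ predictors. Is the resulting spurious fit largest when the predictors are orthogonal? For $k=1$, \v{S}id\'{a}k's inequality says that it is. We show that the answer is negative for every $k\geq 2$ once $p$ is large. For even $k$, critical values for $R^{2}$ computed under orthogonality are too low at every significance level. When $k\rightarrow\infty$ and $k/p$ is small, an explicit correlated design explains an additional sum of squares of order $k$, and the test's probability of a false rejection tends to one.
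\end{abstract}

\section{Introduction}

A regression whose predictors were picked from a long list will fit well even when none of them is related to the outcome. To judge such a regression, one needs to know how much fit the search produces by itself. The natural benchmark is the null distribution of the largest $R^{2}$ among all models with $k$ of the $p$ candidate predictors.

This distribution depends on all the correlations among the candidates. General-purpose tables and approximations have therefore been built mainly on uncorrelated predictors. There is an appealing argument that this errs on the safe side. Correlated predictors partly duplicate one another, so they should offer fewer distinct chances of fitting the noise. When a single predictor is selected, the argument is a theorem.

This paper addresses the general case: \textit{are orthogonal predictors the worst case for the spurious fit of the best subset?} The known bounds for arbitrary designs do not decide the matter. When $k/p$ is small, they match the orthogonal design to leading order, but they leave a gap that is wider than the spread of the null distribution.

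We show that the answer is no, for every $k\geq 2$. Our examples use blocks of predictors that load heavily on a common factor. Suppose that a model takes equally many predictors from the top and from the bottom of such a block. Then it explains the noise along each predictor's idiosyncratic direction, and it also explains the noise along the factor, without spending a variable on it. We call this extra degree of freedom the \textit{common-factor bonus}. Its price is the requirement of balance, which forces the researcher to pass over some of the best individual predictors. The bonus and its price nearly cancel, and so the comparison calls for exact calculations. These show that the bonus is larger.

We obtain three results. For every even $k$ and every level $\alpha$, a test calibrated on orthogonal predictors over-rejects under an equicorrelated design with many predictors. For every $k\geq 2$, the ratio of true to nominal size is unbounded. Finally, the net gains from different blocks accumulate, so that the true size tends to one in large sparse models.\medskip

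\noindent\textit{Related literature}

\noindent Diehr and Hoflin (1974), Wilkinson (1979) and Rencher and Pun (1980) studied the null distribution of $R^{2}$ after variable selection by simulation; Miller (2002) surveys this work. Our question is implicit in any use of their tables with correlated predictors, although we have not seen it stated as a formal conjecture. The case $k=1$ is due to \v{S}id\'{a}k (1967). Union bounds that hold for all designs underlie the penalties of Foster and George (1994) and Birg\'{e} and Massart (2007). Fan et al.\ (2018) approximate the distribution of the maximum spurious correlation and propose a design-specific bootstrap. Berk et al.\ (2013) use nearly collinear designs to inflate a different statistic, the largest $t$-ratio over all submodels.

The closest earlier result concerns the opposite extreme, $k=p-1$. There, the fit lost by dropping one predictor is the smallest of $p$ correlated squared normal variables. An example of van Handel, reported by Mallat and Zeitouni (2011), shows that independence does not minimize the mean of such a minimum; Kunisky (2026) discusses the present state of that problem. These examples do not bear on models that use a small fraction of the predictors. The Mallat--Zeitouni conjecture itself (see Gao et al.\ (2026)) compares orthonormal bases, and our results do not decide it.

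\section{A Model}

The outcome is $y\sim N(0,I_{n})$. A \textit{design} is a fixed $n\times p$ matrix $X$ whose columns are linearly independent and have unit length, so that $n\geq p$. We refer to the entries of $C=X^{\prime}X$ as correlations. The design is \textit{orthogonal} if $C=I$. For a set $S$ of predictors, let $Q(S)$ be the squared length of the projection of $y$ on their span. Denote
\[
Q_{k}(X)=\max_{|S|=k}Q(S),\qquad R_{k}^{2}(X)=\frac{Q_{k}(X)}{|y|^{2}}.
\]
Since $R_{k}^{2}$ is scale-free, the unit variance is only a normalization. Let $c_{\alpha}$ be the upper $\alpha$-quantile of $R_{k}^{2}$ under an orthogonal design. It depends only on $(n,p,k,\alpha)$.

\begin{definition}
The \textbf{size} of the orthogonal test at the design $X$ is
\[
s_{\alpha}(X)=\Pr\left(R_{k}^{2}(X)>c_{\alpha}\right).
\]
The orthogonal design is \textbf{least favorable} at $(n,p,k,\alpha)$ if $s_{\alpha}(X)\leq\alpha$ for every design $X$.
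\end{definition}

\begin{definition}
A \textbf{block design} with correlation $\rho\in(0,1)$ has one or more disjoint blocks of predictors. Two predictors in the same block have correlation $\rho$, and all other pairs are orthogonal. Predictors that belong to no block are called \textbf{free}.
\end{definition}

Block designs exist for every $n\geq p$, because their correlation matrices are positive definite. All limits below hold along any sequence of sample sizes $n\geq p$.

Two observations simplify the analysis. First, $Q(S)=u_{S}^{\prime}C_{SS}^{-1}u_{S}$, where $u=X^{\prime}y\sim N(0,C)$. Hence the distribution of $Q_{k}(X)$ depends only on $C$, and we may compute it from any vectors with these inner products. For a block design, represent predictor $i$ in block $\ell$ by $\sqrt{\rho}\,f_{\ell}+\sqrt{1-\rho}\,e_{i}$ and a free predictor $i$ by $e_{i}$, where the vectors $f_{\ell},e_{i}$ are orthonormal. Let $w_{\ell}$ and $z_{i}$ be the coordinates of the noise along $f_{\ell}$ and $e_{i}$. They are independent standard normal variables.

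Second,
\begin{equation}
nR_{k}^{2}(X)=Q_{k}(X)\cdot\frac{n}{|y|^{2}},\qquad\frac{n}{|y|^{2}}=1+O_{P}(n^{-1/2}).  \label{R2}
\end{equation}
Thus a deterministic bound $q$ on $Q_{k}(X)$, from above or below, carries over to $nR_{k}^{2}(X)$ with an error $O_{P}(q/\sqrt{n})$.

\section{Analysis}

The fit of a block design has a closed form. Write $\delta=(1-\rho)/\rho$.

\begin{proposition}
\label{fit}In a block design, $Q(S)$ is additive across blocks and free predictors. A free predictor $i$ contributes $z_{i}^{2}$. A non-empty subset $S$ of block $\ell$ contributes
\begin{equation}
\sum_{i\in S}z_{i}^{2}+w_{\ell}^{2}-\frac{\left(\sum_{i\in S}z_{i}-\sqrt{\delta}\,w_{\ell}\right)^{2}}{|S|+\delta}.  \label{blockfit}
\end{equation}
\end{proposition}

The short proof is in the appendix. The first term in (\ref{blockfit}) is what orthogonal predictors would explain. The second is the common-factor bonus. The third takes the bonus away unless the selected values $z_{i}$ roughly sum to zero. A single extreme value cannot do this, which accords with the following benchmark.

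\begin{claim}
For every design $X$ and every $c$, $\Pr(Q_{1}(X)>c)$ is at most its value under an orthogonal design.
\end{claim}

\begin{proof}
We have $Q_{1}(X)=\max_{i}u_{i}^{2}$, where $u$ is a centered Gaussian vector with unit variances. For any such vector, $\Pr(\max_{i}u_{i}^{2}\leq c)\geq\prod_{i}\Pr(u_{i}^{2}\leq c)$ (\v{S}id\'{a}k (1967)).
\end{proof}

With two or more predictors, cancellation becomes easy, because the extremes of a large normal sample have almost the same absolute value. The next claim records this classical fact, and the appendix recalls its proof. Let $\bar{\Phi}$ be the upper tail of the standard normal distribution. Let $\Gamma_{1}<\Gamma_{2}<\cdots$ and $\Gamma_{1}^{\prime}<\Gamma_{2}^{\prime}<\cdots$ be the arrival times of two independent unit-rate Poisson processes. Given $z_{1},\ldots,z_{m}$, let $a_{j}$ be the $j$-th largest value and $-b_{j}$ the $j$-th smallest. We call the two corresponding predictors the $j$\textit{-th pair}.

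\begin{claim}
\label{extremes}Let $m,t\rightarrow\infty$ with $m\bar{\Phi}(t)\rightarrow\mu\in(0,\infty)$. For every fixed $J$,
\[
\left(a_{j}^{2}-t^{2},\;b_{j}^{2}-t^{2}\right)_{j\leq J}\;\Rightarrow\;\left(2\log\frac{\mu}{\Gamma_{j}},\;2\log\frac{\mu}{\Gamma_{j}^{\prime}}\right)_{j\leq J},
\]
and $a_{j}-b_{j}\rightarrow 0$ in probability. The $J$ largest values of $z_{i}^{2}-t^{2}$ converge in distribution to $(2\log(2\mu/\Gamma_{j}))_{j\leq J}$.
\end{claim}

\noindent\textit{An example: Two out of three predictors}

\noindent Put $p=3$ predictors in one block, and let $k=2$ and $\rho\rightarrow 1$. By (\ref{blockfit}), the best fit converges to
\[
w^{2}+\tfrac{1}{2}\max_{i,j}(z_{i}-z_{j})^{2},
\]
whose mean is $2+3\sqrt{3}/(2\pi)\approx 2.83$. Under an orthogonal design the mean is $3-\E\min_{i}z_{i}^{2}\approx 2.81$. This is van Handel's example, expressed as a regression. $\square$\medskip

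The example compares two means in a nearly saturated model. Our first result shows that with many predictors, the entire null distribution shifts upward.

\begin{proposition}
\label{even}Let $k$ be even and $\alpha\in(0,1)$. Let $X$ consist of a single block of $p$ predictors. For every $\rho$ sufficiently close to one,
\[
\liminf_{p\rightarrow\infty}s_{\alpha}(X)>\alpha.
\]
\end{proposition}

\begin{proof}
Write $k=2h$ and define $t$ by $2p\bar{\Phi}(t)=1$. By Claim \ref{extremes}, under an orthogonal design
\begin{equation}
\tfrac{1}{2}(Q_{k}-kt^{2})\;\Rightarrow\;A=-\sum_{j=1}^{k}\log\Gamma_{j}.  \label{A}
\end{equation}
The distribution function of $A$ is continuous and strictly increasing. Define $x_{\alpha}$ by $\Pr(A>x_{\alpha})=\alpha$. Since $t^{2}\leq 2\log p=o(\sqrt{n})$, (\ref{R2}) implies $\frac{1}{2}(nc_{\alpha}-kt^{2})\rightarrow x_{\alpha}$.

Under $X$, let $S$ consist of the first $h$ pairs. By Claim \ref{extremes} with $\mu=\frac{1}{2}$, the sum $\sum_{i\in S}z_{i}$ tends to zero in probability. Hence (\ref{blockfit}) yields
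\[
\tfrac{1}{2}(Q(S)-kt^{2})\;\Rightarrow\;B_{\delta}=-\sum_{j=1}^{h}\log(4\Gamma_{j}\Gamma_{j}^{\prime})+\frac{k}{k+\delta}\cdot\frac{w^{2}}{2}.
\]
Using (\ref{R2}) again, $\liminf s_{\alpha}(X)\geq\Pr(B_{\delta}>x_{\alpha})$. As $\delta\downarrow 0$, this probability increases to $\Pr(B_{0}>x_{\alpha})$. It therefore suffices to show that
\begin{equation}
\Pr(B_{0}>x)>\Pr(A>x)\quad\text{for every real }x.  \label{dominance}
\end{equation}

Let $\gamma_{a}$ denote a Gamma variable with shape $a$ and unit scale, with $\gamma_{0}=0$. Variables that appear in the same expression are independent. We use three standard identities:
\begin{align}
-\sum_{j=1}^{r}\log\Gamma_{j}&\eqd-r\log\gamma_{r}+\gamma_{r-1},  \label{id1}\\
\gamma_{2h}^{2}&\eqd 4\gamma_{h}\gamma_{h+1/2},  \label{id2}\\
\gamma_{h}&\eqd\beta\,\gamma_{h+1/2},\qquad\beta\sim\mathrm{Beta}(h,\tfrac{1}{2}).  \label{id3}
\end{align}
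For (\ref{id1}), note that $\prod_{j\leq r}\Gamma_{j}=\Gamma_{r}^{r}\prod_{j<r}(\Gamma_{j}/\Gamma_{j+1})^{j}$. The factors $(\Gamma_{j}/\Gamma_{j+1})^{j}$ are independent uniform variables, independent of $\Gamma_{r}$. Identity (\ref{id2}) follows by comparing Mellin transforms and using Legendre's duplication formula. Identity (\ref{id3}) is the Beta--Gamma decomposition.

Define $H=-h\log(4\gamma_{h}\gamma_{h+1/2})+\gamma_{2h-3/2}$. By (\ref{id1}) and (\ref{id2}),
\[
A\eqd-h\log\gamma_{2h}^{2}+\gamma_{2h-1}\eqd H+\gamma_{1/2}.
\]
By (\ref{id1}), (\ref{id3}) and $w^{2}/2\eqd\gamma_{1/2}$,
\[
B_{0}\eqd-h\log(4\gamma_{h}\gamma_{h}^{\prime})+\gamma_{2h-2}+\gamma_{1/2}\eqd H-h\log\beta.
\]
On $v>0$, the density of $-h\log\beta$ is proportional to $e^{-v}(1-e^{-v/h})^{-1/2}$. The density of $\gamma_{1/2}$ is proportional to $e^{-v}v^{-1/2}$. Their ratio is proportional to $\left(v/(1-e^{-v/h})\right)^{1/2}$, which is strictly increasing. Consequently, $\Pr(-h\log\beta>v)>\Pr(\gamma_{1/2}>v)$ for all $v>0$, and both sides equal one for $v\leq 0$. Since $\Pr(H<x)>0$ for every $x$, conditioning on $H$ gives (\ref{dominance}).
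\end{proof}

When $k$ is odd, one predictor has no partner. The bonus still prevails in the upper tail, where it makes the relative error of the test arbitrarily large.

\begin{proposition}
\label{tail}For every $k\geq 2$ there is a constant $d_{k}>0$ with the following property. For every sufficiently small $\alpha$, there are block designs $X$ such that
\[
\liminf_{p\rightarrow\infty}s_{\alpha}(X)\geq d_{k}\,\alpha\left(\log\frac{1}{\alpha}\right)^{\lfloor k/2\rfloor/2}.
\]
\end{proposition}

\begin{proof}
Define $t$, $A$ and $x_{\alpha}$ as before; (\ref{A}) does not depend on the parity of $k$. Let $h=\lfloor k/2\rfloor$. Form $h$ blocks of size $\lfloor p/k\rfloor$ and leave the other predictors free. Select the first pair from each block. If $k$ is odd, add the predictor with the largest $z_{i}$ among $\lfloor p/k\rfloor$ of the free ones. Apply Claim \ref{extremes} with $\mu=1/(2k)$ and argue as above. For $\rho$ close enough to one, we get $\liminf s_{\alpha}(X)\geq\frac{1}{2}\Pr(B>x_{\alpha})$, where
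\[
B=-\sum_{j=1}^{k}\log E_{j}-k\log(2k)+\gamma_{h/2}
\]
and the $E_{j}$ are independent unit exponential variables. The density of $-\log E_{j}$ is at least $e^{-1}e^{-v}$ for $v\geq 0$. Therefore,
\[
\Pr(B>x)\geq e^{-k}\Pr\left(\gamma_{k+h/2}>x+k\log(2k)\right).
\]

Each $\Gamma_{j}$ is at least the $j$-th spacing of the Poisson process, and $\Pr(-\log E_{j}>v)\leq e^{-v}$. Thus $\Pr(A>x)\leq\Pr(\gamma_{k}>x)$. Since $\Pr(\gamma_{a}>x)$ is asymptotic to a constant times $x^{a-1}e^{-x}$, the ratio $\Pr(B>x)/\Pr(A>x)$ is at least a positive constant times $x^{h/2}$ for large $x$.

Finally, (\ref{id1}) gives $\Pr(A>x)\geq\Pr(\gamma_{k}<e^{-x/k})\geq e^{-x-1}/k!$ for $x\geq 0$. Hence $x_{\alpha}\geq\frac{1}{2}\log(1/\alpha)$ for small $\alpha$, and the result follows.
\end{proof}

\section{Does the Bonus Matter in Large Models?}

A single block supplies one extra degree of freedom, which is negligible when $k$ is large. To obtain a sizable effect we need many blocks, and the number of pairs taken from each block must respond to the data. The following result shows that this works, with a correlation that stays fixed.

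\begin{proposition}
\label{large}There is $\eta>0$ with the following property. Let $k\rightarrow\infty$ with $k\leq\eta p$. Define $t$ by $2p\bar{\Phi}(t)=k$, and let $q=k(t^{2}+2)$. Under an orthogonal design,
\[
\Pr\left(nR_{k}^{2}\leq q+k/1000\right)\rightarrow 1.
\]
There are block designs $X$ with $\rho=0.99$ for which
\[
\Pr\left(nR_{k}^{2}(X)\geq q+k/500\right)\rightarrow 1.
\]
The same statements hold with $Q_{k}$ in place of $nR_{k}^{2}$. In particular, $s_{\alpha}(X)\rightarrow 1$ for every $\alpha\in(0,1)$.
\end{proposition}

The proof rests on an exact calculation of the price of balance. Consider a block in which an average of $\nu=2\mu$ predictors satisfy $z_{i}^{2}>t^{2}$. Define the \textit{surplus} of the $j$-th pair as $D_{j}=a_{j}^{2}+b_{j}^{2}-2t^{2}$. By Claim \ref{extremes},
\begin{equation}
D_{j}\;\Rightarrow\;4\log\frac{\nu}{W_{j}},\qquad W_{j}=2\sqrt{\Gamma_{j}\Gamma_{j}^{\prime}}.  \label{surplus}
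\end{equation}
In this limit, the expected number of pairs with a positive surplus and their expected total surplus are
\[
N(\nu)=\sum_{j\geq 1}\Pr(W_{j}<\nu),\qquad V(\nu)=\sum_{j\geq 1}\E\left(4\log\frac{\nu}{W_{j}}\right)_{+}=4\int_{0}^{\nu}\frac{N(u)}{u}\,du.
\]

\begin{claim}
\label{price}For every $\nu>0$,
\[
\frac{\nu}{2}-\frac{1}{8\nu}\leq N(\nu)<\frac{\nu}{2},\qquad V(\nu)\geq 2\nu-1+\frac{1}{4\nu}-\frac{9}{16\nu^{3}}.
\]
\end{claim}

\begin{proof}
Let $Y=|gg^{\prime}|/2$, where $g,g^{\prime}$ are independent standard normal variables. Then $\E Y=1/\pi$, $\E Y^{2}=1/4$ and $\E Y^{4}=9/16$. We first show that
\begin{equation}
\sum_{j\geq 1}\Pr(\Gamma_{j}\Gamma_{j}^{\prime}<x)=\E\sqrt{(x-Y^{2}/4)_{+}}.  \label{count}
\end{equation}
We compare the Laplace--Stieltjes transforms of the two sides at $s>0$. On the left, summing the Gamma densities and substituting $1+su=e^{v}$ gives
\begin{align*}
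\sum_{j\geq 1}\E(1+s\Gamma_{j})^{-j}&=\int_{0}^{\infty}\exp\left(-\frac{su^{2}}{1+su}\right)\frac{du}{1+su}\\
&=\frac{1}{s}\int_{0}^{\infty}\exp\left(-\frac{4\sinh^{2}(v/2)}{s}\right)dv.
\end{align*}
On the right, integrating out $g^{\prime}$ gives
\[
\frac{\sqrt{\pi}}{2\sqrt{s}}\,\E e^{-sY^{2}/4}=\frac{1}{\sqrt{2s}}\int_{0}^{\infty}\frac{e^{-u^{2}/2}}{\sqrt{1+su^{2}/8}}\,du.
\]
The substitution $u=\sqrt{8/s}\,\sinh(v/2)$ shows that the two transforms coincide. This proves (\ref{count}).

Setting $x=\nu^{2}/4$, we obtain
\[
N(\nu)=\tfrac{1}{2}\E\sqrt{(\nu^{2}-Y^{2})_{+}}.
\]
The bounds on $N$ follow from $\nu-r^{2}/\nu\leq\sqrt{(\nu^{2}-r^{2})_{+}}<\nu$, which holds for all $r>0$.

It also follows that $V(\nu)=2\E F(Y)$, where
\[
F(r)=\int_{r}^{\nu}\frac{\sqrt{u^{2}-r^{2}}}{u}\,du\quad\text{for }r\leq\nu,\qquad F(r)=0\quad\text{for }r>\nu.
\]
We have $F(0)=\nu$. On $(0,\nu)$, $F^{\prime}(r)=-\arccos(r/\nu)$ and $F^{\prime\prime}(r)\geq 1/\nu$. Hence
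\[
F(r)\geq\nu-\frac{\pi r}{2}+\frac{r^{2}}{2\nu}-\frac{r^{4}}{2\nu^{3}}
\]
for $r\leq\nu$. The inequality also holds for $r>\nu$, where its right-hand side is negative. Taking expectations gives the bound on $V$.
\end{proof}

If the same predictors were orthogonal, their expected total surplus in this limit would be $2\nu$. Claim \ref{price} says that balance reduces this by at most about $1-1/(4\nu)$, whereas the bonus has mean one. The bonus is lost when no pair is selected, but this has exponentially small probability in $\nu$. The choice $\nu=8$ leaves a net gain.\medskip

\begin{proof}[Proof of Proposition \ref{large}]
The density of $z_{i}^{2}$ is proportional to $u^{-1/2}e^{-u/2}$. Therefore,
\begin{equation}
\Pr(z_{i}^{2}>u+x)\leq e^{-x/2}\Pr(z_{i}^{2}>u)\quad\text{for all }u,x\geq 0.  \label{hazard}
\end{equation}
In particular $t^{2}\leq 2\log p$, so that $q/\sqrt{n}=o(k)$. By (\ref{R2}), it suffices to show that $Q_{k}\leq q+o_{P}(k)$ under an orthogonal design, and that $Q_{k}(X)\geq q+0.0021k-o_{P}(k)$.

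Under an orthogonal design,
\begin{equation}
Q_{k}\leq kt^{2}+\sum_{i=1}^{p}(z_{i}^{2}-t^{2})_{+}.  \label{orth}
\end{equation}
By (\ref{hazard}), the sum has mean at most $2k$ and variance at most $8k$. Hence $Q_{k}\leq q+O_{P}(\sqrt{k})$.

To construct $X$, let $m=\lceil 8p/k\rceil$ and form $L=\lfloor p/m\rfloor-1$ blocks of size $m$. Set $\rho=0.99$, so that $\delta=1/99$. At least $m$ predictors remain free. For $\eta\leq 0.001$,
\begin{equation}
\frac{k}{8.001}-2\leq L\leq\frac{k}{8}.  \label{L}
\end{equation}

We first study one block. Fix an integer $J$, to be chosen below, with $2J\leq m$. Let $\Delta=\sum_{j\leq J}|a_{j}-b_{j}|$ and $\theta=4\log(8.1/8)<0.05$. If $\Delta\leq 1$, call a pair $j\leq J$ \textit{strong} when $D_{j}>0$, and a \textit{reserve} pair when $-\theta<D_{j}\leq 0$. In this case, define
\[
G=\sum_{j\leq J}(D_{j})_{+}+w^{2}\mathbf{1}\{\text{some pair is strong}\}-\tfrac{1}{2}\left(\Delta+\sqrt{\delta}\,|w|\right)^{2}.
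\]
If $\Delta>1$, the block has no strong or reserve pairs, and $G=0$.

Suppose that $S$ consists of all the block's strong pairs and any $r$ of its reserve pairs. Then $|\sum_{i\in S}z_{i}|\leq\Delta$, and $|S|\geq 2$ unless $S$ is empty. Proposition \ref{fit} implies
\begin{equation}
Q(S)\geq|S|t^{2}+G-\theta r.  \label{oneblock}
\end{equation}
This also holds for an empty $S$, because then $G\leq 0$.

Let $N_{1}$ be the number of strong pairs, and $N_{2}$ the number of strong or reserve pairs. The joint distribution of $(N_{1},N_{2},G)$ depends only on $J$ and $p/k$. As $p/k\rightarrow\infty$, we have $m\bar{\Phi}(t)\rightarrow 4$. Hence $\Delta\rightarrow 0$ in probability, and (\ref{surplus}) holds with $\nu=8$. The counts are bounded by $J$. For a constant $M>0$, the variable $\min(G,M)$ lies between $-\frac{1}{2}(1+|w|)^{2}$ and $M$. Thus the expectations of $N_{1}$, $N_{2}$ and $\min(G,M)$ converge as $p/k\rightarrow\infty$. If we then let $J,M\rightarrow\infty$, their limits increase to
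\[
N(8),\qquad N(8.1),\qquad V(8)+\Pr(W_{1}<8)-\delta/2.
\]
By Claim \ref{price}, $3.984<N(8)<4$ and $N(8.1)>4.03$. Since $W_{1}\leq\Gamma_{1}+\Gamma_{1}^{\prime}$, we have $\Pr(W_{1}\geq 8)\leq 9e^{-8}$. The third limit is therefore at least
\[
16+\frac{1}{32}-\frac{9}{8192}-9e^{-8}-\frac{1}{198}>16.02.
\]
We can thus fix $J$ and $M$, and then $\kappa>0$ and $\eta\in(0,0.001]$, such that whenever $k\leq\eta p$, we have $2J\leq m$ and
\begin{equation}
3.984\leq\E N_{1}\leq 4-\kappa,\qquad\E N_{2}\geq 4.03,\qquad\E\min(G,M)\geq 16.02.  \label{means}
\end{equation}

We now add up over the blocks. They are independent, and the three variables in (\ref{means}) have uniformly bounded variances. Each total is therefore within $O_{P}(\sqrt{k})$ of its mean. By (\ref{L}) and (\ref{means}), the following hold with probability tending to one: the number of strong pairs is between $\lfloor k/2\rfloor-k/400$ and $\lfloor k/2\rfloor$, and the number of strong or reserve pairs exceeds $\lfloor k/2\rfloor$.

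On this event, select all the strong pairs and enough reserve pairs to reach $\lfloor k/2\rfloor$ pairs. If $k$ is odd, add the free predictor with the largest $z_{i}^{2}$. By (\ref{hazard}), the probability that its contribution is below $t^{2}-x$ is at most $\exp(-8e^{x/2})$ for $x\geq 0$. Thus it contributes at least $t^{2}-O_{P}(1)$. Summing (\ref{oneblock}) over the blocks,
\[
Q_{k}(X)\geq kt^{2}+\frac{16.02}{8.001}\,k-\frac{0.05}{400}\,k-O_{P}(\sqrt{k})\geq q+0.0021k-O_{P}(\sqrt{k}).
\]

Finally, the first statement of the proposition implies $nc_{\alpha}\leq q+k/1000$ for large $k$. The second then gives $s_{\alpha}(X)\rightarrow 1$.
\end{proof}

The result has a counterpart in approximation theory. Let $n=p$, so that the columns of $X$ form a basis. Then $|y|^{2}-Q_{k}(X)$ is the squared error of the best $k$-term approximation of white noise in this basis. Suppose that $k/p$ converges to a number in $(0,\eta)$. Then $q=O(k)$, and Proposition \ref{large} gives $\E Q_{k}(X)\geq q+k/1000$ for large $p$. By (\ref{orth}), $\E Q_{k}\leq q$ in every orthonormal basis. Thus, although white noise is rotation invariant, an oblique basis approximates it better than every orthonormal basis, by an amount proportional to the dimension.

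\section{Conclusion}

Correlation among candidate predictors can increase the spurious fit of the best subset. \v{S}id\'{a}k's guarantee for one selected predictor does not extend to any larger number, and in large sparse models the orthogonal critical values can be exceeded with probability tending to one. A test with guaranteed size must be calibrated to the design at hand, or use critical values larger than the orthogonal ones.

We have not identified the least favorable design. In particular, we do not know whether order $k$ is the largest possible excess when $k/p$ is small, or whether an excess of this order exists when $k/p$ is moderate. The constants in Proposition \ref{large} are small and have not been optimized, so the result does not measure the distortion in samples of practical size.

\bigskip

\noindent{\Large\textbf{Appendix: Proofs of Proposition \ref{fit} and Claim \ref{extremes}}}\medskip

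\begin{proof}[Proof of Proposition \ref{fit}]
Different blocks and free predictors span mutually orthogonal subspaces, which gives additivity. Let $S$ be a non-empty subset of block $\ell$. Its predictors are proportional to the $|S|$ linearly independent vectors $f_{\ell}+\sqrt{\delta}\,e_{i}$. They lie in the $(|S|+1)$-dimensional space spanned by $f_{\ell}$ and $\{e_{i}\}_{i\in S}$, and each of them is orthogonal to
\[
v=\sum_{i\in S}e_{i}-\sqrt{\delta}\,f_{\ell},\qquad|v|^{2}=|S|+\delta.
\]
Hence they span the orthogonal complement of $v$ in this space. The squared projection of the noise on the whole space is $w_{\ell}^{2}+\sum_{i\in S}z_{i}^{2}$. Subtracting its squared projection on $v$ gives (\ref{blockfit}).
\end{proof}

\begin{proof}[Proof of Claim \ref{extremes}]
The variables $\bar{\Phi}(z_{i})$ are independent and uniform. Their order statistics are distributed as $\Gamma_{j}/\Gamma_{m+1}$, $j=1,\ldots,m$. The $J$ smallest order statistics, and the distances of the $J$ largest from one, have numerators that involve disjoint spacings. Moreover, $\Gamma_{m+1}/m\rightarrow 1$. Therefore,
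\[
\left(\frac{\bar{\Phi}(a_{j})}{\bar{\Phi}(t)},\frac{\bar{\Phi}(b_{j})}{\bar{\Phi}(t)}\right)_{j\leq J}\Rightarrow\left(\frac{\Gamma_{j}}{\mu},\frac{\Gamma_{j}^{\prime}}{\mu}\right)_{j\leq J}.
\]
By Mills' ratio, $\bar{\Phi}(\sqrt{t^{2}+2x})/\bar{\Phi}(t)\rightarrow e^{-x}$ uniformly on bounded sets of $x$. This gives the stated limit. It also shows that $a_{j}$ and $b_{j}$ are both $t+O_{P}(1/t)$, so their difference tends to zero. The last statement follows in the same way from the uniform variables $2\bar{\Phi}(|z_{i}|)$.
\end{proof}

\end{document}
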